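\documentclass[11pt]{amsart}
\usepackage[text={14.6cm,22.8cm},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{\underline{Step #1.}}}
\DeclareMathOperator{\Rel}{Re}
\DeclareMathOperator{\erf}{erf}

\begin{document}

\title[Stokes resolvent estimates for non localized data]
{A short proof of the Stokes resolvent estimates in the half-space for non localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
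We give a short, self-contained proof of the theorem of Maekawa, Miura and Prange on the Stokes resolvent problem in $L^q_{uloc,\sigma}(\R^d_+)$, for the full range of exponents. The analyticity of the Stokes semigroup follows. The proof has three ingredients: (i) one bound on the size of the symbols, which gives all the kernel estimates, (ii) one splitting of the data into a near and a far part, and (iii) a uniqueness argument that needs no kernel decay. The same tools give the $L^q_{uloc}$--$L^r_{uloc}$ bound for the Oseen operator. We also show that the logarithmic loss in the second order resolvent estimate is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Stokes system in $\R^d_+$, $d\geq2$, with data that need not decay at infinity. Maekawa, Miura and Prange \cite{MMP} solved the resolvent problem
\begin{equation}\label{e.resol}
\left\{
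\begin{aligned}
&\lambda u-\Delta u+\nabla p=f,\quad\nabla\cdot u=0&&\mbox{in }\R^d_+,\\
&u=0&&\mbox{on }\partial\R^d_+,
\end{aligned}
\right.
\end{equation}
for solenoidal $f$ in the uniformly local space $L^q_{uloc,\sigma}(\R^d_+)$ (see Section \ref{sec.setting}). Their theory of the Navier-Stokes equations in these spaces rests on that result. We have two aims. The main one is a simpler proof of their resolvent theorem, at full strength. The other is to derive the bound for the Oseen operator $e^{-t\A}\PP\nabla\cdot$ from the same lemmas.

\subsection{Outline of the results}

We fix $\ep\in(0,\pi)$ and write $S_{\pi-\ep}=\{\lambda\neq0:|\arg\lambda|\leq\pi-\ep\}$. Given two exponents $q,r$, we set
\[
\theta=d\Big(\frac1q-\frac1r\Big).
\]
The pair $(q,r)$ is called \emph{admissible} if $1\leq q\leq r\leq\infty$, $r>1$ and $\theta<1$.

\subsubsection*{Stokes resolvent problem}
The following statement is \cite[Theorem 1]{MMP}. We quote that paper in its arXiv version throughout.

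\begin{theorem}\label{thm.resol}
Let $1<q\leq\infty$, $\lambda\in S_{\pi-\ep}$ and $f\in L^q_{uloc,\sigma}(\R^d_+)$. Problem \eqref{e.resol} has exactly one distributional solution $(u,\nabla p)\in L^1_{uloc}\times L^1_{uloc}$ with
\begin{equation}\label{e.cond}
\lim_{R\to\infty}\|\nabla'p\|_{L^1(|x'|<1,\,R<x_d<R+1)}=0.
\end{equation}
This solution satisfies
\begin{align}
|\lambda|\|u\|_{L^q_{uloc}}+|\lambda|^{\frac12}\|\nabla u\|_{L^q_{uloc}}&\leq C\|f\|_{L^q_{uloc}},\label{e.est1}\\
\|\nabla^2u\|_{L^q_{uloc}}+\|\nabla p\|_{L^q_{uloc}}&\leq C\big(1+\log_+|\lambda|^{-1}\big)\|f\|_{L^q_{uloc}}\quad\mbox{if }q<\infty.\label{e.est2}
\end{align}
The map $R(\lambda):f\mapsto u$ is an integral operator, defined on all of $L^1_{uloc,\sigma}(\R^d_+)$. For every admissible pair $(q,r)$, including those with $q=1$,
\begin{equation}\label{e.est3}
|\lambda|\|u\|_{L^r_{uloc}}+|\lambda|^{\frac12}\|\nabla u\|_{L^r_{uloc}}\leq C\big(1+|\lambda|^{\frac\theta2}\big)\|f\|_{L^q_{uloc}}.
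\end{equation}
The constants depend only on $d$, $\ep$ and the exponents.
\end{theorem}

The proof occupies Sections \ref{sec.prelim}--\ref{sec.resol} and Appendix \ref{sec.liouville}. The factor in \eqref{e.est2} is comparable to $1+e^{-c|\lambda|^{1/2}}\big|\log|\lambda|\big|$, the form used in \cite{MMP}. Whether the logarithm can be removed is left open there. It cannot, see Remark \ref{rem.log}.

\subsubsection*{Stokes semigroup}
The operators $R(\lambda)$ determine the Stokes operator, and we recover \cite[Theorem 2]{MMP}.

\begin{theorem}\label{thm.semigroup}
For $1<q\leq\infty$ there is a closed operator $\A$ in $L^q_{uloc,\sigma}(\R^d_+)$ with $(\lambda+\A)^{-1}=R(\lambda)$. It is the negative generator of a bounded analytic semigroup.
\end{theorem}

\subsubsection*{Bilinear estimates}
The kernel of $R(\lambda)\PP\nabla\cdot$ turns out to have the same majorant as the kernel of $\nabla R(\lambda)$. This leads to the next result.

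\begin{theorem}\label{thm.bilin}
Let $1\leq q\leq r\leq\infty$ with $r>1$. For $\alpha\in\{0,1\}$, $t>0$ and $F\in L^q_{uloc}(\R^d_+)^{d\times d}$,
\begin{equation}\label{e.bilin}
\|\nabla^\alpha e^{-t\A}\PP\nabla\cdot F\|_{L^r_{uloc}}\leq Ct^{-\frac{1+\alpha}2}\big(1+t^{-\frac\theta2}\big)\|F\|_{L^q_{uloc}}.
\end{equation}
\end{theorem}

With $F=u\otimes v$, this is the first inequality of \cite[Theorem 3]{MMP}, for all the exponents in its hypothesis. That theorem also states
\begin{equation}\label{e.false}
\|\nabla e^{-t\A}\PP\nabla\cdot(u\otimes v)\|_{L^q_{uloc}}\leq Ct^{-\frac12}\big(\|u\nabla v\|_{L^q_{uloc}}+\|v\nabla u\|_{L^q_{uloc}}\big).
\end{equation}
We do not reprove \eqref{e.false}, because it fails as stated. Section \ref{sec.counter} gives a counterexample and a substitute. It also shows that \eqref{e.bilin} fails for $q=r=1$ and $\alpha=0$; we do not treat $q=r=1$ with $\alpha=1$. None of this affects Theorems \ref{thm.resol} and \ref{thm.semigroup}.

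\subsubsection*{Liouville theorem}
The uniqueness in Theorem \ref{thm.resol} comes from the following form of \cite[Theorem 4(i)]{MMP}.

\begin{theorem}\label{thm.liouville}
Let $\lambda\in S_{\pi-\ep}$, and let $(u,\nabla p)\in L^1_{uloc}\times L^1_{uloc}$ be a distributional solution of \eqref{e.resol} with $f=0$. Then, for some $D\in\C^{d-1}$,
\[
\nabla p=(D,0),\qquad u=-\lambda^{-1}\big(1-e^{-\sqrt\lambda\,x_d}\big)(D,0).
\]
In particular, \eqref{e.cond} forces $u=\nabla p=0$.
\end{theorem}

\subsection{Comparison to other works}

We discuss bounded data first, then uniformly local data, and finally the steps that the present proof removes.

\subsubsection*{Bounded functions}
The splitting of the resolvent into a Dirichlet-Laplace part and a nonlocal part is due to Desch, Hieber and Pr\"uss \cite{DHP}, who proved analyticity in $L^\infty_\sigma(\R^d_+)$. Like \cite{MMP}, we start from it. We write the nonlocal symbol as an integral over $(0,x_d)$, as in the formulas of Ukai \cite{Ukai} and Solonnikov \cite{Sol} for the evolution problem. The contour shift in Lemma \ref{lem.contour} is a classical device. As far as we recall it is already applied to this kernel in \cite{DHP}, and we claim no credit for it. For other approaches to $L^\infty$ estimates, see \cite{AG,AGH,BG}.

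\subsubsection*{Locally uniform Lebesgue spaces}
Separating near and far contributions is standard in the whole space theory \cite{LR,MT}. In the half-space, the only earlier proof of Theorem \ref{thm.resol} known to us is that of \cite{MMP}. Kang, Lai, Lai and Tsai \cite{KLLT} reach uniformly local bounds for the evolution problem by another route, through a detailed pointwise analysis of the nonstationary Green tensor. Our uniqueness proof combines the duality argument of \cite{MMP} with an idea of Jia, Seregin and \v Sver\'ak \cite{JSS}: show that the tangential Fourier transform is supported at the origin.

\subsubsection*{What is simplified}
There are four differences with \cite{MMP}.

(i) There, the kernels are estimated by repeated integration by parts, with separate arguments for low and high frequencies, for small and large distances, and for $d=2$. Here no symbol is differentiated in the frequency, and none of these cases occurs. The single inequality \eqref{e.symbol} covers the nonlocal kernel and its derivatives.

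(ii) There, each kernel and each order of differentiation requires sums over a lattice of cubes, together with Marcinkiewicz interpolation for the nonlocal part. Here the data are cut once. The near part needs only a scale invariant Lebesgue estimate, and the far part only the integral of the majorant.

(iii) There, uniqueness requires a further set of pointwise decay estimates for the adjoint problem. Here the adjoint solutions are Schwartz functions by construction.

(iv) The bilinear estimate needs neither fractional derivatives nor a frequency decomposition of $\PP\nabla\cdot$.

No result on the Stokes system is assumed in the proof of Theorem \ref{thm.resol}.

\subsection{Overview of the paper}
Section \ref{sec.prelim} contains the definitions and the solution formula. The kernels are bounded in Section \ref{sec.kernel}, and Theorem \ref{thm.resol} is deduced in Section \ref{sec.resol}. Sections \ref{sec.semigroup} and \ref{sec.bilin} treat Theorems \ref{thm.semigroup} and \ref{thm.bilin}. Appendix \ref{sec.liouville} gives the proof of Theorem \ref{thm.liouville}.

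\section{Preliminaries}\label{sec.prelim}

\subsection{Notations}
We write $x=(x',x_d)$, $x^*=Jx=(x',-x_d)$ and
\[
\mu=|\lambda|^{\frac12}.
\]
Note that $|x-y|\leq|x-y^*|$ for $x,y\in\R^d_+$. The constants $c,C>0$ depend only on $d$, $\ep$ and the exponents, and may change from line to line. Functions on $\R^d_+$ are extended by zero. The \emph{mirror extension} $\tilde f$ of a vector field equals $f(x)$ for $x_d>0$ and $Jf(x^*)$ for $x_d<0$.

A hat denotes the tangential Fourier transform, $\widehat g(\xi)=\int_{\R^{d-1}}e^{-i\xi\cdot x'}g(x')\,dx'$. The \emph{symbol} of a kernel depending on $(x'-y',x_d,y_d)$ is its transform in $x'-y'$. A kernel and its integral operator are denoted by the same letter.

Besides Young's convolution inequality, we use two classical estimates, valid for $1<q<\infty$:
\begin{align}
\Big\|\int_0^\infty\frac{g(s)}{\,\cdot+s\,}\,ds\Big\|_{L^q(0,\infty)}&\leq C\|g\|_{L^q(0,\infty)},\label{e.hilbert}\\
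\|\nabla^2(\lambda-\Delta)^{-1}g\|_{L^q(\R^d)}&\leq C\|g\|_{L^q(\R^d)},\qquad\lambda\in S_{\pi-\ep}.\label{e.mikhlin}
\end{align}
The first is Hilbert's inequality \cite[Chapter IX]{HLP}. The second follows from Mikhlin's theorem \cite[Chapter IV]{Stein}.

\subsection{Functional setting and notion of solutions}\label{sec.setting}
The space $L^q_{uloc}=L^q_{uloc}(\R^d_+)$ is defined by the norm
\[
\|f\|_{L^q_{uloc}}=\sup_{z\in\R^d}\|f\|_{L^q(B(z,1)\cap\R^d_+)}.
\]
A vector field $f$ is \emph{solenoidal} if $\int_{\R^d_+}f\cdot\nabla\phi=0$ for all $\phi\in C_c^\infty(\overline{\R^d_+})$. Equivalently, its extension by zero is divergence-free in $\R^d$. The solenoidal fields in $L^q_{uloc}$ form the space $L^q_{uloc,\sigma}$.

We use the notion of solution of \cite{MMP}. A pair $(u,\nabla p)\in L^1_{uloc}\times L^1_{uloc}$, with $p\in L^1_{loc}(\R^d_+)$, is a \emph{distributional solution} of \eqref{e.resol} if $u$ is solenoidal and
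\begin{equation}\label{e.weak}
\int_{\R^d_+}u\cdot(\lambda\varphi-\Delta\varphi)+\nabla p\cdot\varphi\,dx=\int_{\R^d_+}f\cdot\varphi\,dx
\end{equation}
for all $\varphi\in C_c^\infty(\overline{\R^d_+})^d$ vanishing on $\partial\R^d_+$. By a cut-off, both $\phi$ and $\varphi$ may be Schwartz functions on $\overline{\R^d_+}$ instead of having compact support.

\subsection{Integral representation formulas}
Let $a=|\xi|$ and $\omega=\sqrt{\lambda+|\xi|^2}$. The fundamental solution $G$ of $\lambda-\Delta$ in $\R^d$ has symbol $e^{-\omega|x_d|}/(2\omega)$. For $t\geq0$, set
\[
b(t)=\int_0^te^{-a(t-s)-\omega s}\,ds=\frac{e^{-at}-e^{-\omega t}}{\omega-a},\qquad\tau=\Big(-\frac{i\xi}a,1\Big)\in\C^d.
\]
Then
\begin{equation}\label{e.b}
b(0)=0,\qquad(\partial_t+a)b=e^{-\omega t},\qquad(\partial_t+\omega)b=e^{-at}.
\end{equation}
We define a $d\times(d-1)$ matrix kernel $W(x,y)$ and a vector kernel $P(x,y)$ by their symbols
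\begin{equation}\label{e.WP}
\widehat W=b(x_d)\,\frac{e^{-\omega y_d}}\omega\,\tau\otimes i\xi,\qquad
\widehat P=\frac{\omega+a}a\,e^{-ax_d}\,\frac{e^{-\omega y_d}}\omega\,i\xi.
\end{equation}
They are smooth for $x_d\geq0$ and $y_d>0$. On the Fourier side the gradient is $(i\xi,\partial_t)$, and \eqref{e.b} gives
\[
(i\xi,\partial_t)\cdot(b\tau)=e^{-\omega t},\qquad
(\omega^2-\partial_t^2)(b\tau)=(\omega+a)e^{-at}\tau=-(i\xi,\partial_t)\frac{\omega+a}ae^{-at}.
\]
Hence the columns $W_j$ of $W$, $1\leq j\leq d-1$, satisfy
\begin{equation}\label{e.Weq}
(\lambda-\Delta_x)W_j+\nabla_xP_j=0,\qquad\nabla_x\cdot W_j=2\partial_jG(x-y^*),\qquad W_j|_{x_d=0}=0.
\end{equation}
We shall see that the solution is $u=R(\lambda)f=v+w$, where
\begin{equation}\label{e.formula}
\begin{gathered}
v(x)=\int_{\R^d_+}\big(G(x-y)-G(x-y^*)\big)f(y)\,dy,\qquad w(x)=\int_{\R^d_+}W(x,y)f'(y)\,dy,\\
p(x)=\int_{\R^d_+}\big(P(x,y)-P(e_d,y)\big)\cdot f'(y)\,dy.
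\end{gathered}
\end{equation}

\section{Pointwise kernel estimates}\label{sec.kernel}

We read off the decay of the kernels from the size of their symbols at complex frequencies.

\subsection{The general tool}
For $\nu\in\{0,\mu\}$ and a small $\delta=\delta(\ep)\in(0,1)$, let
\[
\Sigma_\nu=\{\zeta=\xi+i\eta\in\C^{d-1}:|\eta|<2\delta(\nu+|\xi|)\}.
\]
In $\Sigma_\nu$ we have $|\zeta\cdot\zeta-|\xi|^2|\leq8\delta(\nu+|\xi|)^2$, where $\zeta\cdot\zeta=\sum\zeta_j^2$. The number $\lambda+|\xi|^2$ lies in $S_{\pi-\ep}$ and its modulus is comparable to $(\mu+|\xi|)^2$. So, for $\delta$ small, the principal roots $\omega=\sqrt{\lambda+\zeta\cdot\zeta}$ and $a=\sqrt{\zeta\cdot\zeta}$ are holomorphic in $\Sigma_\mu$ and in $\Sigma_0\subset\Sigma_\mu$ respectively, with
\begin{equation}\label{e.roots}
\Rel\omega\simeq|\omega|\simeq\mu+|\xi|\quad\mbox{in }\Sigma_\mu,\qquad
\Rel a\simeq|a|\simeq|\xi|\quad\mbox{in }\Sigma_0.
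\end{equation}
All symbols are extended to complex frequencies in this way.

\begin{lemma}\label{lem.contour}
Let $\nu\in\{0,\mu\}$, $j\in\{0,1,2\}$ and $t>0$. Let $m$ be holomorphic in $\Sigma_\nu$, with $|m(\zeta)|\leq(\nu+|\xi|)^je^{-t(\nu+|\xi|)}$. Then
\[
\Big|\int_{\R^{d-1}}e^{ix'\cdot\xi}m(\xi)\,d\xi\Big|\leq\frac{Ce^{-c\nu(t+|x'|)}}{(t+|x'|)^{d-1+j}}.
\]
\end{lemma}

\begin{proof}
The hypothesis is invariant under real rotations, so we may assume $x'=|x'|e_1$. With the other variables fixed, move the path of integration in $\xi_1$ to the curve $\xi_1\mapsto\xi_1+i\delta(\nu+|\xi|)$. Cauchy's theorem applies: the region swept lies in $\Sigma_\nu\cup\{0\}$, and $m$ is bounded and decays exponentially. The new path has slope at most $\delta$, and on it $|e^{ix'\cdot\zeta}|=e^{-\delta|x'|(\nu+|\xi|)}$. With $s=t+\delta|x'|$, the integral is therefore at most
\[
C\int_{\R^{d-1}}(\nu+|\xi|)^je^{-s(\nu+|\xi|)}\,d\xi\leq Cs^{-j}\int_{\R^{d-1}}e^{-\frac s2(\nu+|\xi|)}\,d\xi=Cs^{1-d-j}e^{-\frac{s\nu}2}.\qedhere
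\]
\end{proof}

\subsection{Kernel estimates for the velocity and the pressure}

\begin{proposition}\label{prop.kernel}
For $x\in\R^d\setminus\{0\}$,
\begin{equation}\label{e.G}
\mu|G(x)|+|\nabla G(x)|\leq\frac{Ce^{-c\mu|x|}}{|x|^{d-1}},\qquad|\nabla^2G(x)|\leq\frac{Ce^{-c\mu|x|}}{|x|^d}.
\end{equation}
For $x,y\in\R^d_+$,
\begin{equation}\label{e.W}
\mu|W|+|\nabla_xW|\leq\frac{Ce^{-c\mu y_d}}{|x-y^*|^{d-1}(1+\mu|x-y^*|)},\qquad
|\nabla_x^2W|+|\nabla_xP|\leq\frac{Ce^{-c\mu y_d}}{|x-y^*|^d}.
\end{equation}
\end{proposition}

\begin{proof}
For $x_d\neq0$, the symbol of $\nabla^kG$ is bounded in $\Sigma_\mu$ by $C|\omega|^{k-1}e^{-c|\omega||x_d|}$. Since $\mu\leq C|\omega|$, Lemma \ref{lem.contour} with $\nu=\mu$ and $j=0,1$ gives \eqref{e.G}. The case $x_d=0$ follows by continuity.

In $\Sigma_0$ we have $\Rel a\geq c|\xi|$ and $\Rel\omega\geq c|\xi|+c|\omega|$, by \eqref{e.roots}. Thus
\[
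|b(t)|\leq e^{-c|\xi|t}\int_0^\infty e^{-c|\omega|s}\,ds\leq C|\omega|^{-1}e^{-c|\xi|t}.
\]
From $\partial_tb=e^{-at}-\omega b$ we get $|\partial_t^kb|\leq C|\omega|^{k-1}e^{-c|\xi|t}$ for $k\leq2$. A tangential derivative costs a factor $|\zeta|\leq C|\omega|$, and $|\tau|\leq C$. Hence
\begin{equation}\label{e.symbol}
\big|\widehat{\nabla_x^kW}\big|\leq C|\xi||\omega|^{k-2}e^{-c|\xi|(x_d+y_d)}e^{-c\mu y_d}\quad\mbox{in }\Sigma_0,\qquad k=0,1,2.
\end{equation}
By \eqref{e.WP}, the symbol of $\nabla_xP$ obeys the same bound with $k=2$. We apply Lemma \ref{lem.contour} with $\nu=0$ and $t=c(x_d+y_d)$. The choice $j=1$ gives the second estimate in \eqref{e.W}. For $\mu W$ and $\nabla_xW$, the prefactor is at most $C|\xi|/|\omega|\leq C\min\{1,|\xi|/\mu\}$. The choices $j=0$ and $j=1$ together give the first estimate.
\end{proof}

\section{Resolvent estimates}\label{sec.resol}

From now on only the size of the kernels matters. By Proposition \ref{prop.kernel}, the kernels of $\mu u$ and $\nabla u$ are bounded by $C\Phi_\mu$. Off the diagonal, those of $\nabla^2u$ and $\nabla p$ are bounded by $C\Psi_\mu$. Here
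\begin{align*}
\Phi_\mu(x,y)&=\frac1{|x-y|^{d-1}(1+\mu|x-y|)^2}+\frac{e^{-c\mu y_d}}{|x-y^*|^{d-1}(1+\mu|x-y^*|)},\\
\Psi_\mu(x,y)&=\frac{e^{-c\mu|x-y|}}{|x-y|^d}+\frac{e^{-c\mu y_d}}{|x-y^*|^d},
\end{align*}
and all variables of integration range over $\R^d_+$ unless indicated. We will use the identity
\begin{equation}\label{e.slice}
\int_{\R^{d-1}}\frac{dy'}{|x-y^*|^{d-1+\beta}}=\frac{C_\beta}{(x_d+y_d)^\beta},\qquad\beta>0.
\end{equation}

\subsection{Estimates for the near part}

\begin{lemma}\label{lem.near}
The kernel $|x-y^*|^{-d}$ defines a bounded operator on $L^q(\R^d_+)$ for $1<q<\infty$. For every admissible pair,
\[
\|\Phi_\mu f\|_{L^r(\R^d_+)}\leq C\mu^{\theta-1}\|f\|_{L^q(\R^d_+)}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Young's inequality in $x'$, \eqref{e.slice} with $\beta=1$, and \eqref{e.hilbert}.

Since $\Phi_\mu(x,y)=\mu^{d-1}\Phi_1(\mu x,\mu y)$, we may take $\mu=1$ in the second claim. If $q<r$, we use $\Phi_1\leq2|x-y|^{1-d}(1+|x-y|)^{-1}$. This function of $x-y$ is in $L^s(\R^d)$ for $1<s<\frac d{d-1}$, so Young's inequality applies with $\frac1s=1-\frac\theta d$.

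If $q=r$, the first term of $\Phi_1$ is an integrable convolution kernel. The second is at most $|x-y^*|^{-d}$, which settles $1<q<\infty$. It is also at most $e^{-cy_d}|x-y^*|^{\frac12-d}$, whose integral in $y$ is bounded by $C\int_0^\infty e^{-cs}s^{-1/2}\,ds$ thanks to \eqref{e.slice}. This settles $q=\infty$.
\end{proof}

\subsection{Estimates for the far part}

\begin{lemma}\label{lem.far}
For all $x\in\R^d_+$,
\begin{align*}
\int_{|y-x|\geq2}\Phi_\mu(x,y)|f(y)|\,dy&\leq C\mu^{-1}\|f\|_{L^1_{uloc}},\\
\int_{|y-x|\geq2}\Psi_\mu(x,y)|f(y)|\,dy&\leq C(1+\log_+\mu^{-1})\|f\|_{L^1_{uloc}}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\kappa=\min\{\mu,1\}$. For $|x-y|\geq2$ we have $\mu\Phi_\mu\leq C\kappa\Phi_\kappa$ and $\Psi_\mu\leq\Psi_\kappa$. Let $k$ be any of the four terms of $\Phi_\kappa$ and $\Psi_\kappa$. Since $\kappa\leq1$, we have $k(x,y)\leq Ck(x,z)$ whenever $|x-y|\geq2$ and $z\in B(y,1)\cap\R^d_+$. Averaging in $z$ and using Fubini's theorem, we obtain
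\begin{equation}\label{e.average}
\int_{|y-x|\geq M}k(x,y)|f(y)|\,dy\leq C\|f\|_{L^1_{uloc}}\int_{|z-x|\geq M-1}k(x,z)\,dz,\qquad M\geq2.
\end{equation}
Now $\int\Phi_\kappa(x,z)\,dz\leq C\kappa^{-1}$ by Lemma \ref{lem.near} with $q=r=\infty$, and
\[
\int_{|z-x|\geq1}\Psi_\kappa(x,z)\,dz\leq C\int_0^\infty\frac{e^{-c\kappa s}}{1+s}\,ds\leq C(1+\log\kappa^{-1}).
\]
For the first term of $\Psi_\kappa$ we used polar coordinates. For the second we used $|x-z^*|\geq\frac13(1+z_d+|x'-z'|)$ and integrated in $z'$.
\end{proof}

To estimate a norm on a ball $B(z,1)$, we split
\begin{equation}\label{e.split}
f=f_0+f_1,\qquad f_0=f\mathbf 1_{B(z,3)}.
\end{equation}
Lemma \ref{lem.near} for $f_0$ and Lemma \ref{lem.far} for $f_1$ give, for every admissible pair,
\begin{equation}\label{e.Phi}
\big\|\Phi_\mu|f|\big\|_{L^r_{uloc}}\leq C\mu^{-1}(1+\mu^\theta)\|f\|_{L^q_{uloc}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.resol}]
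Let $f\in L^1_{uloc,\sigma}$, and define $u=v+w$ and $p$ by \eqref{e.formula}. For $x$ in a compact subset of $\R^d_+$, the kernels in \eqref{e.W} are $O((1+|y|)^{-d}e^{-c\mu y_d})$. This weight is integrable against $|f|$ by Lemma \ref{lem.far}. So $w\in C^2(\R^d_+)$ and $p\in C^1(\R^d_+)$ are well defined and may be differentiated under the integral sign. Moreover $v(x)=Z(x)-Z(x^*)$, where $Z=G*f$ belongs to $W^{1,1}_{loc}(\R^d)$ by \eqref{e.G}.

\step1 \emph{Estimates.} We have $\mu|u|+|\nabla u|\leq C\Phi_\mu|f|$. Thus \eqref{e.Phi} gives \eqref{e.est3}, and \eqref{e.est1} is the case $q=r$. For \eqref{e.est2} we use \eqref{e.split} again. The contribution of $f_0$ is at most $C\|f_0\|_{L^q}$, by \eqref{e.mikhlin} for $\nabla^2v$ and by the first claim of Lemma \ref{lem.near} for $\nabla^2w$ and $\nabla p$. On $B(z,1)$, the contribution of $f_1$ is at most $C\Psi_\mu|f_1|$, which is bounded in Lemma \ref{lem.far}.

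For $x_d\geq2$, we treat $|y-x|<2$ directly and use \eqref{e.average} and \eqref{e.slice} for the rest:
\[
|\nabla p(x)|\leq C\Big(x_d^{-d}+\int_0^\infty\frac{e^{-c\kappa s}}{x_d+s}\,ds\Big)\|f\|_{L^1_{uloc}}\leq\frac C{\kappa x_d}\|f\|_{L^1_{uloc}}.
\]
This proves \eqref{e.cond}.

\step2 \emph{The equations.} We have $(\lambda-\Delta)v=f$ in $\R^d_+$, and $v$ has zero trace because it is odd in $x_d$. Since $f$ is solenoidal, $\nabla\cdot Z=0$ in $\R^d$. Therefore
\[
\nabla\cdot v(x)=(\partial_dZ_d-\nabla'\cdot Z')(x^*)=-2(\nabla'\cdot Z')(x^*)=-2\int\nabla'G(x-y^*)\cdot f'(y)\,dy.
\]
With \eqref{e.Weq}, this gives $\nabla\cdot u=0$ and $\lambda u-\Delta u+\nabla p=f$ in $\R^d_+$. As $W$ vanishes at $x_d=0$,
\[
|w(x)|\leq C\int_0^{x_d}(\Phi_\mu|f|)(x',s)\,ds.
\]
By \eqref{e.Phi}, the right-hand side tends to $0$ in $L^1_{loc}(\R^{d-1})$ as $x_d\to0$. Hence $u$ has zero trace and is solenoidal. If $f\in L^q_{uloc}$ with $q>1$, then \eqref{e.est2}, with any finite exponent in $(1,q]$, shows that $\nabla^2u,\nabla p\in L^1_{uloc}$. An integration by parts yields \eqref{e.weak}.

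\step3 \emph{Uniqueness.} Apply Theorem \ref{thm.liouville} to the difference of two solutions. Its proof uses only the existence just established.
\end{proof}

\begin{remark}[The logarithm is necessary]\label{rem.log}
We adapt the classical counterexample to $W^{2,\infty}$ regularity for the Laplacian. Let $\chi\in C_c^\infty(B(0,2))$ equal $x_1^3-3x_1x_2^2$ on $B(0,1)$, and let $V=(\partial_2\chi,-\partial_1\chi,0,\ldots,0)$. For $4^{-n-1}<|\lambda|\leq4^{-n}$ with $n\geq1$, set
\[
u(x)=\sum_{k=1}^n4^kV\big(2^{-k}(x-z)\big),\qquad z=2^{n+2}e_d.
\]
Then $u\in C_c^\infty(\R^d_+)^d$ solves \eqref{e.resol} with $p=0$ and the solenoidal datum $f=\lambda u-\Delta u$. Since $\Delta V$ is supported in $\{1\leq|x|<2\}$, we have $\|f\|_{L^\infty}\leq C$. On $B(z,1)$, however, $|\nabla^2u|=n|\nabla^2V(0)|\geq c\log|\lambda|^{-1}$.
\end{remark}

\section{The Stokes semigroup in $L^q_{uloc}$ spaces}\label{sec.semigroup}

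As in \cite{DHP,MMP}, the Stokes operator is constructed from its resolvent.

\begin{proof}[Proof of Theorem \ref{thm.semigroup}]
The field $u=R(\lambda')f$ solves \eqref{e.resol} with parameter $\lambda$ and datum $f+(\lambda-\lambda')u$. By uniqueness,
\[
R(\lambda')-R(\lambda)=(\lambda-\lambda')R(\lambda)R(\lambda').
\]
Suppose that $R(\lambda)f=0$, so that $f=\nabla p$. The even extension of $p$ has gradient $\tilde f$, which is divergence-free in $\R^d$. Thus $\tilde f$ is harmonic. It is bounded by the mean value property, hence constant. Its normal component is odd and its tangential part satisfies \eqref{e.cond}, so $f=0$.

An injective family satisfying the resolvent identity is the resolvent of the closed operator $\A=R(\lambda)^{-1}-\lambda$. By \eqref{e.est1}, $\|\lambda(\lambda+\A)^{-1}\|$ is bounded on every sector $S_{\pi-\ep}$. For any such operator, densely defined or not, the Dunford integral
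\begin{equation}\label{e.dunford}
e^{-t\A}=\frac1{2\pi i}\int_\Gamma e^{t\lambda}R(\lambda)\,d\lambda
\end{equation}
defines a bounded analytic semigroup, with $\|t\A e^{-t\A}\|\leq C$ \cite[Section 2.1]{Lunardi}. Here $\Gamma$ is the boundary of $\{|\lambda|>1/t,\ |\arg\lambda|<3\pi/4\}$, oriented upwards.
\end{proof}

Inserting \eqref{e.est3} in \eqref{e.dunford} gives, for $\alpha\in\{0,1\}$, $1<q\leq r\leq\infty$ and $\theta<1$,
\begin{equation}\label{e.smoothing}
\|\nabla^\alpha e^{-t\A}f\|_{L^r_{uloc}}\leq Ct^{-\frac\alpha2}\big(1+t^{-\frac\theta2}\big)\|f\|_{L^q_{uloc}}.
\end{equation}
The semigroup property, with finitely many intermediate exponents, removes the restriction $\theta<1$.

\section{Bilinear estimates for the Navier-Stokes equations}\label{sec.bilin}

We handle the Helmholtz-Leray projection by reflection, and then correct the boundary values.

\subsection{The Helmholtz-Leray projector and the divergence}
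Let $F\in C_c^\infty(\R^d_+)^{d\times d}$ and $(\nabla\cdot F)_k=\partial_jF_{jk}$, with summation over repeated indices. Extend $F$ by $\tilde F(x)=JF(x^*)J$ for $x_d<0$, and let $E$ be the fundamental solution of $-\Delta$ in $\R^d$. The $L^2$ projection $f=\PP\nabla\cdot F$ onto solenoidal fields is given by
\begin{equation}\label{e.P}
\tilde f=\nabla\cdot\tilde F+\nabla E*\partial_j\partial_k\tilde F_{jk}.
\end{equation}
Indeed, the right-hand side is divergence-free and mirror symmetric, and it differs from $\nabla\cdot\tilde F$ by a gradient. It is smooth and $O(|x|^{-d-1})$.

\begin{proposition}\label{prop.T}
There is a kernel $T_\lambda$ with $|T_\lambda|\leq C\Phi_\mu$ such that $R(\lambda)\PP\nabla\cdot F=T_\lambda F$ for all $F\in C_c^\infty(\R^d_+)^{d\times d}$.
\end{proposition}

\begin{proof}
Let $U=G*\tilde f$ and $H=G*E$.

\step1 \emph{The whole space part.} By \eqref{e.P}, $U=K*\tilde F$, where the entries of $K$ are linear combinations of those of $\nabla G$ and $\nabla^3H$. Using $\partial_d^2H=-G-\Delta'H$, we write $K=K_1+K_2$, with $K_1$ built from $\nabla G$ and $K_2$ from $(\nabla')^2\nabla H$.

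The symbol of $E$ is $e^{-a|x_d|}/(2a)$. Convolving in $x_d$, we see that the symbol of $\nabla H=G*\nabla E$ is holomorphic in $\Sigma_0$ and bounded there by
\[
C|\omega|^{-1}\int_\R e^{-c|\xi||x_d-s|}e^{-c(|\xi|+|\omega|)|s|}\,ds\leq C|\omega|^{-2}e^{-c|\xi||x_d|}.
\]
Consequently, in $\Sigma_0$,
\begin{equation}\label{e.K}
|\widehat K_1|\leq Ce^{-c(\mu+|\xi|)|x_d|},\qquad|\widehat K_2|\leq C\min\{1,|\xi|^2/\mu^2\}e^{-c|\xi||x_d|}.
\end{equation}
By \eqref{e.G}, and by Lemma \ref{lem.contour} with $\nu=0$ and $j=0,2$, both $K(x-y)$ and $K(x-y^*)$ are dominated by the first term of $\Phi_\mu$.

\step2 \emph{The boundary correction.} Since $\widehat U'(\xi,0)=\int_0^\infty\omega^{-1}e^{-\omega y_d}\widehat f'(\xi,y_d)\,dy_d$, formula \eqref{e.formula} for $u=R(\lambda)f$ reads
\[
\widehat u(\xi,x_d)=\widehat U(\xi,x_d)-e^{-\omega x_d}\big(\widehat U'(\xi,0),0\big)+B\,\widehat U'(\xi,0),\qquad B=b(x_d)\,\tau\otimes i\xi.
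\]
Here $|B|\leq C|\xi||\omega|^{-1}e^{-c|\xi|x_d}$ in $\Sigma_0$. We insert $U=K*\tilde F$ in the last two terms. The symbols that act on the entries of $F$ are of three kinds.
\begin{itemize}
\item The symbols $e^{-\omega x_d}\widehat K_1(\xi,\pm y_d)=\widehat K_1(\xi,\pm(x_d+y_d))$. Their kernels are bounded in \eqref{e.G}.
\item The symbols $B\widehat K_1(\xi,\pm y_d)$. They satisfy \eqref{e.symbol} with $k=1$, so their kernels are dominated by the second term of $\Phi_\mu$.
\item The symbols $e^{-\omega x_d}\widehat K_2(\xi,\pm y_d)$ and $B\widehat K_2(\xi,\pm y_d)$. They satisfy the second bound in \eqref{e.K} with $x_d+y_d$ in place of $|x_d|$, so their kernels are dominated by the first term of $\Phi_\mu$.\qedhere
\end{itemize}
\end{proof}

\subsection{The bilinear operator}
As in \cite{MMP}, general data are reached by local approximation. We say that $F_n\to F$ \emph{boundedly in $L^q_{uloc}$} if $(F_n)$ is bounded in $L^q_{uloc}$ and converges to $F$ in $L^1_{loc}(\overline{\R^d_+})$. Every $F\in L^q_{uloc}$ is such a limit of elements of $C_c^\infty(\R^d_+)$.

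For $(q,r)$ admissible, a kernel dominated by $\Phi_\mu$ turns bounded convergence in $L^q_{uloc}$ into bounded convergence in $L^r_{uloc}$. The bound is \eqref{e.Phi}. As for convergence in $L^1(B(z,1))$, the part of $F_n-F$ in $B(z,M+1)$ is handled by Lemma \ref{lem.near} with $q=1$. By \eqref{e.average}, the rest is small for large $M$, uniformly in $n$. By dominated convergence in \eqref{e.dunford} and in its time derivative, $e^{-t\A}$ and $\A e^{-t\A}$ preserve bounded convergence in $L^q_{uloc,\sigma}$ for $q>1$.

\begin{proof}[Proof of Theorem \ref{thm.bilin}]
For $F\in C_c^\infty(\R^d_+)^{d\times d}$, Proposition \ref{prop.T} with $\lambda=1/t$ gives
\begin{equation}\label{e.oseen}
e^{-t\A}\PP\nabla\cdot F=e^{-\frac t2\A}\big[(t^{-1}+\A)e^{-\frac t2\A}\big]T_{1/t}F.
\end{equation}
Choose $s\leq r$ such that $(q,s)$ is admissible. By approximation, $T_{1/t}$ maps $L^q_{uloc}$ into $L^s_{uloc,\sigma}$. The right-hand side of \eqref{e.oseen} is thus the unique extension of $e^{-t\A}\PP\nabla\cdot$ to $L^q_{uloc}$ that respects bounded convergence.

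By \eqref{e.Phi}, $T_{1/t}$ has norm at most $Ct^{\frac12}(1+t^{-\frac d2(\frac1q-\frac1s)})$. The bracket has norm at most $C/t$ on $L^s_{uloc,\sigma}$. Finally, \eqref{e.smoothing} bounds $\nabla^\alpha e^{-\frac t2\A}$ from $L^s_{uloc,\sigma}$ to $L^r_{uloc}$. The product of the three bounds gives \eqref{e.bilin}.
\end{proof}

\subsection{Two estimates that fail}\label{sec.counter}
Both failures come from the boundary layer created by a constant tangential flow.

\begin{proposition}
Even for solenoidal $u=v\in C_c^\infty(\R^d_+)^d$ and $F=u\otimes u$:
\begin{enumerate}
\item[(i)] estimate \eqref{e.false} fails at $t=1$, for every $q\in[1,\infty]$;
\item[(ii)] estimate \eqref{e.bilin} fails for $q=r=1$ and $\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in\R^d_+$ and let $e,\bar e$ be orthonormal vectors. Consider $V=(\partial_{\bar e}\chi)e-(\partial_e\chi)\bar e$, where $\chi$ is a bump concentrating at $z$, much thinner in the direction $\bar e$ than in the direction $e$, and normalized by $\|V\|_{L^2}=1$. These fields are solenoidal, and $V\otimes V$ tends to $\delta_z\,e\otimes e$ in the sense of measures.

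By \eqref{e.P}, $g=\PP\nabla\cdot(V\otimes V)$ satisfies $g_d(0)=0$ and
\[
g_1(0)=2\int_{\R^d_+}(\partial_1\partial_j\partial_kE)(-y)V_j(y)V_k(y)\,dy.
\]
Take $e=e_1$ and $1<|z|<2$ with $\partial_1^3E(-z)\neq0$. We can then fix $V$, supported in $\{1<|x|<2\}$, such that $h=g(0)$ is a nonzero tangential vector. By uniqueness, $R(\lambda)h=\lambda^{-1}(1-e^{-\sqrt\lambda x_d})h$. The fields $g^{(k)}=g(2^{-k}\cdot)$ tend to $h$ boundedly in $L^\infty$. Hence, in the same sense,
\begin{equation}\label{e.layer}
e^{-\A}g^{(k)}\to e^{-\A}h=\erf(x_d/2)\,h.
\end{equation}

(i) Let $u_n=\sum_{k=1}^n2^{k/2}V(2^{-k}\cdot)$. The terms have disjoint supports, so $|u_n||\nabla u_n|$ is bounded uniformly in $n$, and $\PP\nabla\cdot(u_n\otimes u_n)=\sum_{k=1}^ng^{(k)}$. If \eqref{e.false} held, the gradient of $\frac1n\sum_{k=1}^ne^{-\A}g^{(k)}$ would tend to $0$. This contradicts \eqref{e.layer}, whose limit is not constant.

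(ii) Let $Y=e^{-\A}\PP\nabla\cdot F$. If the estimate held, applying it to $F(\cdot/\sqrt t)$ and letting $t\to0$ would give $Y\in L^1(\R^d_+)$. As $Y$ is solenoidal, a cut-off then shows $\int Y\cdot h=\int Y\cdot\nabla(h\cdot x)=0$. On solenoidal $L^2$ fields, $e^{-t\A}$ is the usual self-adjoint Stokes semigroup, by uniqueness. So \eqref{e.layer} gives
\[
\int Y\cdot h=\lim_{k\to\infty}\int Y\cdot g^{(k)}=\lim_{k\to\infty}\int(\nabla\cdot F)\cdot e^{-\A}g^{(k)}=-\frac1{\sqrt\pi}\int e^{-x_d^2/4}\,u_d\,(u\cdot h)\,dx.
\]
This is nonzero if $u$ is a concentrated field as above, with $e$ parallel to $e_d+h$.
\end{proof}

\begin{remark}[A substitute for \eqref{e.false}]
For $1<q<\infty$ it suffices to add a lower order term. Let $F\in C_c^\infty(\R^d_+)^{d\times d}$, and split $\tilde F$ in \eqref{e.P} by a smooth cut-off equal to $1$ on $B(z,3)$. The near part is controlled by the $L^q$ bound for the Riesz transforms, and the far part by $|\nabla^3E|\leq C|x|^{-d-1}$. Thus $\|\PP\nabla\cdot F\|_{L^q_{uloc}}\leq C(\|\nabla F\|_{L^q_{uloc}}+\|F\|_{L^q_{uloc}})$, and \eqref{e.smoothing} gives
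\[
\|\nabla e^{-t\A}\PP\nabla\cdot F\|_{L^q_{uloc}}\leq Ct^{-\frac12}\big(\|\nabla F\|_{L^q_{uloc}}+\|F\|_{L^q_{uloc}}\big).
\]
By approximation, this holds whenever $F,\nabla F\in L^q_{uloc}$ and $F$ has zero trace.
\end{remark}

\appendix

\section{A Liouville theorem for the resolvent problem}\label{sec.liouville}

The symbols are singular only at $\xi=0$. We therefore use test functions that avoid this frequency.

\begin{proof}[Proof of Theorem \ref{thm.liouville}]
Let $\mathcal S_0$ be the space of Schwartz functions on $\overline{\R^d_+}$ whose tangential Fourier transform vanishes for $\xi$ outside some compact subset of $\R^{d-1}\setminus\{0\}$.

\step1 \emph{The velocity depends only on $x_d$.} Let $g(x)=\alpha(x')\beta(x_d)$, with $\widehat\alpha\in C_c^\infty(\R^{d-1}\setminus\{0\})$ and $\beta\in C_c^\infty(0,\infty)^d$. The Fourier transform of $\tilde g$ on $\R^d$ vanishes near the origin. So $\psi=\Delta^{-1}\nabla\cdot\tilde g$ is a Schwartz function, even in $x_d$, and $g-\nabla\psi$ is a solenoidal field in $\mathcal S_0$.

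We apply \eqref{e.formula} to this field. The symbols involved are linear combinations of
\[
e^{-\omega|x_d-y_d|},\qquad e^{-\omega(x_d+y_d)},\qquad e^{-ax_d-\omega y_d},
\]
with coefficients smooth in $\xi\neq0$. On a compact set of such $\xi$, both $a$ and $\Rel\omega$ have a positive lower bound. Hence the corresponding operators preserve $\mathcal S_0$. Adding $\psi$ and a constant to the pressure, we obtain $\varphi,\phi\in\mathcal S_0$ with
\[
\lambda\varphi-\Delta\varphi+\nabla\phi=g,\qquad\nabla\cdot\varphi=0,\qquad\varphi|_{x_d=0}=0.
\]
Since $u$ is solenoidal and satisfies \eqref{e.weak} with $f=0$,
\[
\int_{\R^d_+}u\cdot g=\int_{\R^d_+}u\cdot(\lambda\varphi-\Delta\varphi)=-\int_{\R^d_+}\nabla p\cdot\varphi=0.
\]
The last integration by parts is justified by Poincar\'e's inequality: as $\nabla p\in L^1_{uloc}$, the $L^1$ norms of $p$ on unit cubes are finite and grow at most linearly.

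It follows that the function $x'\mapsto\int_0^\infty u(x',s)\cdot\beta(s)\,ds$ has Fourier transform supported at the origin. It is therefore a polynomial, and it is constant because it lies in $L^1_{uloc}(\R^{d-1})$. Since $\beta$ is arbitrary, $u=u(x_d)$.

\step2 \emph{The ordinary differential equation.} A solenoidal field that depends only on $x_d$ has $u_d=0$. The equation then gives $\partial_dp=0$ and $\nabla'p=\partial_d^2u'-\lambda u'$. Thus $\nabla'p$ depends neither on $x_d$ nor on $x'$, and equals a constant $D$. The only uniformly locally integrable solutions of $\partial_d^2u'-\lambda u'=D$ are
\[
u'=-\lambda^{-1}D+e^{-\sqrt\lambda\,x_d}D_0,\qquad D_0\in\C^{d-1}.
\]
Integrating by parts in \eqref{e.weak} gives $\int_{\partial\R^d_+}u\cdot\partial_d\varphi=0$ for every test field $\varphi$. Hence $u(0)=0$, that is, $D_0=\lambda^{-1}D$.
\end{proof}

\end{document}
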